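\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hz}{\mathbf{H}_0^{\mathbb{A}^1}}
\newcommand{\piz}{\pi_0^{\mathbb{A}^1}}
\newcommand{\Sm}{\mathrm{Sm}_k}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\lm}{\lim\nolimits}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\title{An elementary proof that zeroth $\A^1$-homology\\
detects $\A^1$-connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asok proved that a smooth proper scheme over a field is $\A^1$-connected if and
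only if its zeroth $\A^1$-homology sheaf is that of a point. We give a short
proof, valid over every field and for all nonzero coefficient rings, using formal
arcs, a Newton polygon and Hensel's lemma. It does not use the Asok--Morel theorem
on birational connected components, resolution of surfaces, Gabber's presentation
lemma, homotopy purity or Gersten resolutions. The same tools prove Asok's theorem
that this sheaf is a stable birational invariant.
\end{abstract}

\section{Introduction}

Let $k$ be any field and $\Lambda$ any nonzero commutative unital ring. Write
$\Hz(X)$ for the zeroth $\A^1$-homology sheaf of $X$ with coefficients in
$\Lambda$. We give a new proof of the main theorem of \cite{As}.

\begin{mainthm}[{\cite[Theorem 4.15]{As}}]\label{A}
A smooth proper $k$-scheme $X$ is $\A^1$-connected if and only if the canonical
map $\Hz(X)\to\Lambda$ is an isomorphism.
\end{mainthm}

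One further lemma gives the other principal theorem of that paper.

\begin{mainthm}[{\cite[Theorem 3.9]{As} for infinite $k$}]\label{B}
If $X$ and $X'$ are stably birational smooth proper $k$-schemes, then
$\Hz(X)\cong\Hz(X')$. The same holds for the zeroth Suslin homology sheaves.
\end{mainthm}

\subsection*{Previous proofs}

Asok deduces Theorem~\ref{A}, following Asok--Haesemeyer \cite{AH}, from two
substantial inputs.

The first is the theorem of Asok and Morel \cite[Theorem 6.2.1]{AM} that the sets
of $R$-equivalence classes $X(k(U))/R$ form a sheaf in $U$. The difficulty is to
define pull-back along morphisms that are not dominant, and to prove it independent
of choices. This is done by specializing along discrete valuations and using
resolution in dimension two. Asok and Morel call it ``both technically and
notationally the most complicated part'' of their argument.

The second consists of two theorems of Morel \cite[6.1.3, 6.1.8]{Mo}:
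$\A^1$-connectedness can be tested on fields, and $\A^1$-localization preserves
connective complexes. Over a general field these rest on Gabber's presentation
lemma, whose case of finite fields is due to Hogadi and Kulkarni \cite{HK}; see
\cite[\S2.1]{Ba}.

The simplest later treatment that I know is Koizumi's \cite{Koi}. Over any field he
shows that integral $\Hz(X)$ is free on the Asok--Morel sheaf, which Shimizu
\cite{Sh} had proved assuming resolution of singularities. Both theorems for $\Hz$
follow quickly from his arguments. However, he quotes the Asok--Morel theorem,
Morel's connectivity theorem and Morel's theory of unramified sheaves. Further
approaches to $R$-equivalence, by localization of categories or by iterated
homotopies, are in \cite{KS,CK,BHS}. Maity \cite{Ma} extends Koizumi's formula
within an $\infty$-categorical birational homotopy theory.

\subsection*{What is new}

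The contribution is the proof, which quotes neither input.

\begin{enumerate}
\item In place of the Asok--Morel sheaf we use a presheaf $B$ of functions on
field-valued points that are \emph{continuous along arcs}. Pull-back is composition
of functions, so functoriality needs no proof. Birationality of $B$ is a single
exchange of two limits, equation~\eqref{swap}, and a Newton polygon justifies the
exchange (\S\S\ref{s:lim}--\ref{s:B}).
\item In place of Gabber's presentation lemma we translate \'etale coordinates
along the explicit curve $(t,t^N,t^{N^2},\dots)$ (\S\ref{s:move}). There is no
general position argument, and finite or imperfect fields need no separate
treatment.
\end{enumerate}

The ``if'' half of Theorem~\ref{A} is complete at the end of \S\ref{s:move}. The
converse is in \S\ref{s:conv}, where we also prove the connectivity theorem that it
needs. Theorem~\ref{B} is proved in \S\ref{s:bir}.

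Several ideas are borrowed. Testing $\Hz$ against linear combinations of
$R$-equivalence classes is due to Morel and Asok--Haesemeyer \cite{AH}. The
definition of $B$ imitates Serre's cohomological invariants. Joining two arcs by a
surface germ appears in Gabber's letter \cite[Appendix B]{KS}. Lemma~\ref{newton}
is a form of the codimension two compatibility in \cite[\S6]{AM}, and
Lemma~\ref{spec} is the known specialization of $R$-equivalence (Koll\'ar
\cite{Kol}, Madore). Working with a curve over a local scheme, as in
Lemma~\ref{move}, is a device of Quillen and Voevodsky. The deductions in
\S\ref{s:conv} follow Morel \cite{Mo}, with a use of the singular complex that I
know from work of Ayoub. The last step of \S\ref{s:bir} is classical
\cite[\S8.5]{CTHK}.

\subsection*{Conventions and standard facts}

Let $\Sm$ be the category of smooth separated $k$-schemes of finite type. Sheaves
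and cohomology are Nisnevich, and complexes are indexed homologically. A complex
$D$ of sheaves of $\Lambda$-modules is \emph{local} if all the presheaves
$\HH^n(-,D)$ are $\A^1$-invariant. A sheaf is \emph{strictly $\A^1$-invariant} if
it is local as a complex; the constant sheaf $\Lambda$ is an example. The inclusion
of local complexes in the derived category has a left adjoint $L$, and
$\Hz(X)=H_0(L\Lambda(X))$, where $\Lambda(X)$ is the free sheaf on $X$.

We write $[U,X]$ for morphisms in the $\A^1$-homotopy category and $\piz(X)$ for
the sheafification of $[-,X]$. The scheme $X$ is \emph{$\A^1$-connected} if
$\piz(X)$ is the one-point sheaf.

Besides textbook algebraic geometry and homological algebra, we use the following
foundational facts.

\begin{itemize}
\item[(F1)] An \emph{elementary square} is given by an \'etale map
$e\colon C\to Y$ and a closed subscheme $W\subset Y$ such that $e^{-1}(W)\to W$ is
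an isomorphism. It yields a Mayer--Vietoris sequence in hypercohomology, and
fibrant simplicial sheaves take it to a homotopy pull-back \cite[\S3.1]{MV}. Hence
$P=\HH^n(-,D)$ and $P=[-,X]$ have the \emph{gluing property}: elements of $P(C)$
and $P(Y\setminus W)$ that agree on $C\setminus e^{-1}(W)$ come from a common
element of $P(Y)$.
\item[(F2)] The map $X\to\piz(X)$ is an epimorphism of sheaves
\cite[\S2, Corollary 3.22]{MV}. An $\A^1$-invariant sheaf $M$ is an $\A^1$-local
space, so $\piz(M)=M$.
\item[(F3)] (Not needed for the ``if'' half.) The cohomological dimension of a
noetherian scheme is at most its dimension \cite[\S3, Proposition 1.8]{MV}.
Hypercohomology commutes with cofiltered limits, along affine maps, of noetherian
schemes of bounded dimension. If a complex of sheaves $D$ takes elementary squares
to homotopy pull-backs, then $H_i(D(U))=\HH^{-i}(U,D)$
\cite[Theorem 3.3.2]{CD}.
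\end{itemize}

\section{Iterated limits commute}\label{s:lim}

Let $X$ be a proper $k$-scheme, and let $K$ range over all field extensions of $k$.
Let $\sim$ be \emph{$R$-equivalence} on $X(K)$: the equivalence relation generated
by $h(0)\sim h(1)$ for $h\in X(K[t])$. By properness,
\[
X(K(t))=X(K[t])=X(\PP^1_K)\qquad\text{and}\qquad X(K\ls t)=X(K\ps t).
\]
Any two $K$-points of a rational curve $\PP^1_K\to X$ have equivalent images.
Setting $t=0$ defines a map
\[
\lm_t\colon X(K\ls t)\longrightarrow X(K),
\]
natural in $K$ and $X$. If $X\subset\PP^n$ and a point is given by a vector of
Laurent series, its limit is given by the lowest nonzero coefficient of that
vector.

Let $E$ be the fraction field of $K\ps{x,y}$. It embeds in both $K\ls x\ls y$ and
$K\ls y\ls x$, so a point of $X(E)$ has two iterated limits in $X(K)$.

\begin{lem}\label{newton}
For every $p\in X(E)$ we have $\lm_x\lm_y p\sim\lm_y\lm_x p$.
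\end{lem}

\begin{proof}
By Chow's lemma, the reduced closure of the image of $p$ receives a birational
morphism from a projective variety, and $p$ lifts to that variety. So we may assume
$X\subset\PP^n$. Write $p=[f]$ with
\[
f=\sum_{i,j\ge0} a_{ij}x^iy^j,\qquad a_{ij}\in K^{n+1}.
\]
The Newton polygon of $f$ is the convex hull of
$\{(i,j):a_{ij}\ne0\}+\mathbb R_{\ge0}^2$. It has finitely many vertices, joined in
a chain by its compact edges. The two iterated limits are the points $[a_{ij}]$ at
the two ends of this chain. So it suffices to treat the two ends of one compact
edge.

Let $f_0$ be the sum of the terms of $f$ on that edge. For suitable positive
weights on $x$ and $y$, it is the part of $f$ of least weight, say $w$. If $Q$ is a
homogeneous equation of $X$, then $Q(f_0)$ is the part of weight $w\deg Q$ of
$Q(f)=0$, so $Q(f_0)=0$. Therefore $t\mapsto[f_0(1,t)]$ defines a rational curve
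$\PP^1_K\to X$. Its values at $0$ and $\infty$ are the points $[a_{ij}]$ at the two
ends of the edge.
\end{proof}

\begin{lem}\label{spec}
The map $\lm_x\colon X(K\ls x)\to X(K)$ respects $\sim$.
\end{lem}

\begin{proof}
Let $h\in X(K\ls x[y])$. As a $K\ls x(y)$-point, $h$ extends over the discrete
valuation ring $K\ps x[y]_{(x)}$. Let $\bar h\in X(K(y))=X(K[y])$ be its reduction.
Viewed in $X(E)$, the point $h$ satisfies $\lm_y h=h(0)$ and $\lm_x h=\bar h$.
Lemma~\ref{newton} gives $\lm_x h(0)\sim\bar h(0)$. Replacing $y$ by $y+1$ gives
$\lm_x h(1)\sim\bar h(1)$. Finally $\bar h(0)\sim\bar h(1)$.
\end{proof}

Let $F(K)$ be the free $\Lambda$-module on $X(K)/{\sim}$, with basis elements
$\langle p\rangle$. By the two lemmas we have linear maps
$\lm_t\colon F(K\ls t)\to F(K)$, natural in $K$, and
\begin{equation}\label{comm}
\lm_x\lm_y=\lm_y\lm_x\colon F(E)\longrightarrow F(K).
\end{equation}

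\section{Functions continuous along arcs}\label{s:B}

An \emph{arc} in $U\in\Sm$ is a point $\gamma\in U(K\ps t)$. It has a centre
$\gamma(0)\in U(K)$ and a generic point $\gamma^\circ\in U(K\ls t)$. Define $B(U)$
to be the $\Lambda$-module of families of maps $s\colon U(K)\to F(K)$, natural in
$K$, that are \emph{continuous}:
\[
s(\gamma(0))=\lm_t s(\gamma^\circ)\qquad\text{for every arc $\gamma$ in $U$.}
\]
These families form a set, since each is determined by its values over the residue
fields of $U$. Composition makes $B$ a presheaf on $\Sm$. When $X$ is smooth, the
rule $p\mapsto\langle p\rangle$ is an element $\theta\in B(X)$.

\paragraph{Charts.}
Let $V\subset U$ be a dense open subscheme. Each point of $U$ has an affine
neighbourhood $U_0$ with an \'etale map $\pi\colon U_0\to\A^d$. Since
$\dim(U_0\setminus V)<d$, some nonzero $g\in k[z_1,\dots,z_d]$ vanishes on
$\pi(U_0\setminus V)$. Choose $N>\deg g$ and put
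$c(t)=(t,t^N,\dots,t^{N^{d-1}})$. Then
\begin{equation}\label{kron}
g(a+c(t))\neq0\ \text{ in }K[t],\qquad\text{for every $K$ and every $a\in K^d$.}
\end{equation}
Indeed, $g(a+z)$ is nonzero of degree less than $N$, and the substitution $z=c(t)$
sends its monomials to distinct powers of $t$. By Hensel's lemma, a point of $U$
over $K\ps t$ or $K\ps{x,y}$ centred at $u\in U_0(K)$ is the same as a point of
$\A^d$ centred at $\pi(u)$. We call the latter its coordinates.

\begin{prop}\label{Bprop}
\textup{(a)} If $V\subset U$ is a dense open subscheme, then $B(U)\to B(V)$ is
bijective.

\textup{(b)} $B$ is a strictly $\A^1$-invariant sheaf.
\end{prop}

\begin{proof}
(a) Call an arc in $U$ \emph{good} if its generic point lies in $V$. By
\eqref{kron}, every $u\in U(K)$ is the centre of a good arc, namely the one with
coordinates $\pi(u)+c(t)$. So the only possible extension of $s\in B(V)$ is
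\[
\tilde s(u)=\lm_t s(\delta^\circ),\qquad
\text{$\delta$ a good arc centred at $u$.}
\]
We show that $\tilde s$ is well defined and continuous.

Let $\gamma$ and $\delta$ be arcs centred at $u$, with $\delta$ good. Let
$\Gamma\in U(K\ps{x,y})$ be the point centred at $u$ with coordinates
$\pi\gamma(x)+\pi\delta(y)-\pi(u)$. Then $\Gamma(x,0)=\gamma(x)$ and
$\Gamma(0,y)=\delta(y)$. As an arc in $x$ over $K\ls y$, the point $\Gamma$ has
centre $\delta^\circ$, so it is an arc in $V$. In particular its generic point
$\Gamma^\circ$ lies in $V(E)$. By \eqref{comm} and the continuity of $s$,
\begin{equation}\label{swap}
\lm_x\lm_y s(\Gamma^\circ)=\lm_y\lm_x s(\Gamma^\circ)=\lm_y s(\delta^\circ).
\end{equation}

As an arc in $y$ over $K\ls x$, the point $\Gamma$ is good and has centre
$\gamma^\circ$. If $\gamma$ is good, the left side of \eqref{swap} is therefore
$\lm_x s(\gamma^\circ)$. So $\tilde s(u)$ does not depend on the chosen good arc.
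It follows that $\tilde s$ is natural in $K$, and it extends $s$ because $s$ is
continuous. For arbitrary $\gamma$, equation \eqref{swap} now reads
$\lm_x\tilde s(\gamma^\circ)=\tilde s(u)$. So $\tilde s$ is continuous.

(b) Let $s\in B(U\times\A^1)$ and $u\in U(K)$. Write $s(u,y)\in F(K(y))$ as
$\sum\lambda_i\langle h_i\rangle$ with $h_i\in X(K[y])$. For $a\in K$, continuity
along the arc $(u,a+t)$ gives $s(u,a)=\sum\lambda_i\langle h_i(a)\rangle$. This
does not depend on $a$, so $B$ is $\A^1$-invariant.

Clearly $B$ takes finite disjoint unions to products. A Nisnevich cover $U'\to U$
has a section over some dense open $V\subset U$. By (a), its augmented \v Cech
complex with values in $B$ is unchanged by restriction over $V$, and there the
section makes it exact. So $B$ is a sheaf with no higher \v Cech cohomology for any
cover. By Cartan's criterion \cite[Tag 03F9]{St}, $H^n(-,B)=0$ for all $n>0$.
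\end{proof}

\begin{cor}\label{Rtriv}
Let $X$ be smooth and proper. If $\Hz(X)\to\Lambda$ is an isomorphism, then
$X(K)/{\sim}$ is a single point for every $K$.
\end{cor}

\begin{proof}
Since $B$ is local, $\theta\colon\Lambda(X)\to B$ factors through $L\Lambda(X)$.
Taking $H_0$, it factors through $\Hz(X)=\Lambda$. So $\theta$ is pulled back from
$\Spec k$. Thus there is one element $b\in F(k)$ whose image in $F(K)$ equals
$\langle p\rangle$, for every $K$ and every $p\in X(K)$. As $\Lambda\ne0$, all
points of $X(K)$ are equivalent. The hypothesis also forces $X\neq\emptyset$, so
$b\neq0$, and hence $X(k)\neq\emptyset$.
\end{proof}

\section{From generic triviality to local triviality}\label{s:move}

We now move a whole neighbourhood along the same curve $c$. A \emph{Nisnevich
neighbourhood} of $u\in U$ is an \'etale map $T\to U$ in $\Sm$ together with a
point over $u$ having the same residue field.

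\begin{lem}\label{move}
Let $U\in\Sm$, let $Z\subset U$ be closed and nowhere dense, and let $u\in U$.
There are a connected Nisnevich neighbourhood $j\colon T\to U$ of $u$, a closed
subscheme $W\subset\A^1_T$ disjoint from the section $t=1$, and morphisms in $\Sm$
\[
\A^1_T\xleftarrow{\ e\ }C\xrightarrow{\ \varphi\ }U,\qquad\sigma\colon T\to C,
\]
such that:
\begin{itemize}
\item[\textup{(i)}] $e$ is \'etale and $e^{-1}(W)\to W$ is an isomorphism;
\item[\textup{(ii)}] $\varphi$ is smooth and $\varphi^{-1}(Z)\subset e^{-1}(W)$ as
sets;
\item[\textup{(iii)}] $e\sigma$ is the section $t=0$, and $\varphi\sigma=j$.
\end{itemize}
\end{lem}

\begin{proof}
Replace $U$ by a chart around $u$, with $\pi,g,c$ chosen for $V=U\setminus Z$.
First take $T=\Spec\mathcal O^h_{U,u}$, with its map $j$ to $U$, and put
\begin{align*}
C&=\{(w,t,v)\in T\times\A^1\times U:\ \pi(v)=\pi j(w)+c(t)\},\\
Y&=\{(w,t)\in T\times\A^1:\ t\cdot g(\pi j(w)+c(t))=0\}.
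\end{align*}
Let $e$ and $\varphi$ be the projections, and let $\sigma(w)=(w,0,j(w))$. Then $e$
is a base change of $\pi$, so it is \'etale and separated. Also (iii) holds, and
$\varphi^{-1}(Z)\subset e^{-1}(Y)$.

By \eqref{kron}, the closed fibre of $Y\to T$ is finite. Let $o$ be its point
$t=0$. Since $T$ is henselian, $W=\Spec\mathcal O_{Y,o}$ is open and closed in $Y$
and finite over $T$ \cite[18.5.11]{EGA}. So $W$ is henselian local, with closed
point $o$. It contains the section $t=0$, which is connected and lies in $Y$. It
misses the section $t=1$, which is closed and does not contain $o$.

By Hensel's lemma, $e$ has a unique section over $W$ that agrees with $\sigma$ at
$o$. By uniqueness of lifts it agrees with $\sigma$ on the whole section $t=0$. Its
image $W'$ is open and closed in $e^{-1}(Y)$. Delete the closed set
$e^{-1}(Y)\setminus W'$ from $C$. Now (i), (iii) and the inclusion in (ii) hold.

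These data are of finite presentation, so they descend, with the same properties,
to a connected affine Nisnevich neighbourhood $T$ of $u$. There $C$ is open in the
scheme defined by the same formula. The map $(w,t)\mapsto\pi j(w)+c(t)$ is smooth
because $\pi j$ is \'etale, so $\varphi$ is smooth by base change.
\end{proof}

\begin{cor}\label{generic}
Let $P$ be an $\A^1$-invariant presheaf of pointed sets on $\Sm$ with the gluing
property of \textup{(F1)}. If $\alpha\in P(U)$ is trivial on a dense open
subscheme, then it is trivial on a Nisnevich neighbourhood of every point of $U$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{move} with $Z$ the complement of that subscheme. By (ii),
$\varphi^*\alpha$ is trivial off $e^{-1}(W)$. By (i), it glues with the base point
of $P(\A^1_T\setminus W)$ to give $\beta\in P(\A^1_T)$. By (iii) and
$\A^1$-invariance, $j^*\alpha=\beta|_{t=0}=\beta|_{t=1}$. This is trivial, since
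$W$ misses the section $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}, ``if'']
By Corollary~\ref{Rtriv}, there is a point $x_0\in X(k)$, and every field-valued
point of $X$ is equivalent to $x_0$. In particular $X$ is connected, and its
generic point is joined to $x_0$ by a chain of affine lines over $k(X)$. This chain
spreads out to a chain of $\A^1$-homotopies from the inclusion $V\to X$ of a dense
open subscheme to the constant map $x_0$.

Apply Corollary~\ref{generic} to $P=[-,X]$, pointed by $x_0$, and to
$\alpha=\mathrm{id}_X$. It shows that $X\to\piz(X)$ is the constant map $x_0$. This
map is an epimorphism by (F2), so $\piz(X)$ is a point.
\end{proof}

\section{The converse}\label{s:conv}

The converse is a formal consequence of the universal property of $\Hz$. That
property depends on Morel's connectivity theorem, which also follows from
Corollary~\ref{generic}.

\begin{prop}[Morel]\label{univ}
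For $X\in\Sm$, the sheaf $\Hz(X)$ is strictly $\A^1$-invariant, and
$\Hom(\Hz(X),M)=M(X)$ naturally for all strictly $\A^1$-invariant $M$.
\end{prop}

\begin{proof}
We first show that if the homology sheaves of a complex $D$ vanish in negative
degrees, then so do those of $LD$. Replace $D$ by a K-injective resolution, so that
its sections compute its hypercohomology. Form the singular complex
\[
S(U)=\operatorname{Tot}^{\oplus}D(U\times\Delta^\bullet),
\]
where $\Delta^n\cong\A^n$ is the algebraic simplex. The usual homotopies
\cite[2.18, 9.15]{MVW} show that the presheaves $H_i(S(-))$ are $\A^1$-invariant
and that $D\to S$ is an $\A^1$-equivalence. Each $D(-\times\Delta^n)$ takes
elementary squares to homotopy pull-backs, and hence so does $S$. By (F3),
$H_i(S(U))=\HH^{-i}(U,S)$. So $S$ is local, and $S=LD$.

Let $U$ be connected with function field $K$, and let $V$ run over its nonempty
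affine open subschemes. By (F3), $\colim_V D(V\times\Delta^n)$ computes the
hypercohomology of $D$ on the $n$-dimensional scheme $\Delta^n_K$, so it has no
homology below degree $-n$. It enters $\colim_V S(V)$ shifted up by $n$. Therefore
$\colim_V H_i(S(V))=0$ for $i<0$. By Corollary~\ref{generic}, the presheaf
$\HH^{-i}(-,S)$ has zero sheafification for $i<0$, as claimed.

Now put $D=L\Lambda(X)$, which lies in degrees $\ge0$. The map $\tau_{\ge1}D\to D$
extends to $L\tau_{\ge1}D$. This complex lies in degrees $\ge1$ by the claim, so
the extension factors through $\tau_{\ge1}D$. Thus $\tau_{\ge1}D$ is a retract of a
local complex, and is local. So is $\Hz(X)$, the cone of $\tau_{\ge1}D\to D$.
Finally,
\[
\Hom(H_0D,M)=\Hom(D,M)=\Hom(\Lambda(X),M)=M(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}, ``only if'']
Let $M$ be strictly $\A^1$-invariant. By (F2), every map $X\to M$ factors uniquely
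through $\piz(X)=\Spec k$. So $M(\Spec k)\to M(X)$ is bijective. By
Proposition~\ref{univ} and Yoneda's lemma, $\Hz(X)\to\Lambda$ is an isomorphism.
\end{proof}

\section{Stable birational invariance}\label{s:bir}

\begin{lem}\label{purity}
Let $M$ be strictly $\A^1$-invariant, and let $Z$ be closed and nowhere dense in
$U\in\Sm$. Then $M(U)\to M(U\setminus Z)$ is injective. It is bijective if $Z$ has
codimension at least $2$.
\end{lem}

\begin{proof}
Injectivity follows from Corollary~\ref{generic}. Suppose that $Z$ has codimension
at least $2$, and let $m\in M(U\setminus Z)$. By injectivity, local extensions of
$m$ glue. So it suffices to extend $j^*m$ to $T$, in the notation of
Lemma~\ref{move}.

The set $Z'=e(\varphi^{-1}Z)$ is closed in $W$, and $e^{-1}(Z')=\varphi^{-1}(Z)$.
Its complement $O=\A^1_T\setminus Z'$ contains the section $t=1$, so
$H^1(\A^1_T,M)\to H^1(O,M)$ is injective. The Mayer--Vietoris sequence for $(e,Z')$
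therefore gives
\[
\varphi^*m=m_1+e^*m_2\quad\text{on }e^{-1}(O),\qquad
\text{with }m_1\in M(C),\ m_2\in M(O).
\]
Since $\varphi$ is smooth, $\dim Z'\le\dim C-2<\dim T$. So $O$ contains $\A^1_{T'}$
for some dense open $T'\subset T$. On $\A^1_{T'}$, the section $m_2$ equals the
pull-back of $m_2|_{t=1}\in M(T)$. By injectivity the same holds on $O$. Hence
$m_2$ extends to $\A^1_T$, and $\varphi^*m$ extends to $C$. Pulling back by
$\sigma$ extends $j^*m$ to $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $M$ be strictly $\A^1$-invariant. The composite
$M(X)\to M(X\times\PP^n)\to M(X\times\A^n)$ is bijective and the second map is
injective, so the first is bijective.

A birational map $Y\dashrightarrow Y'$ of smooth proper schemes is defined outside
a closed set of codimension at least $2$. By Lemma~\ref{purity} it induces
$M(Y')\to M(Y)$. The inverse birational map induces the inverse homomorphism, as
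one checks on a common dense open subscheme. Hence $M(X)\cong M(X')$, naturally in
$M$. Proposition~\ref{univ} and Yoneda's lemma give $\Hz(X)\cong\Hz(X')$.

The zeroth Suslin homology sheaf is $H_0(L\Lambda_{tr}(X))$. In the derived
category of sheaves with transfers, morphisms out of $\Lambda_{tr}(U)$ compute
Nisnevich hypercohomology on $U$ \cite[13.4, 13.5]{MVW}, and the singular complex
retains transfers. So the proof of Proposition~\ref{univ} applies there unchanged.
It shows that $H_0(L\Lambda_{tr}(X))$ represents $M\mapsto M(X)$ on strictly
$\A^1$-invariant sheaves with transfers. The same natural isomorphism
$M(X)\cong M(X')$ finishes the proof.
\end{proof}

\end{document}
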